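\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\D}{\mathscr D}
\newcommand{\bS}{\mathbf S}
\newcommand{\bfm}{\mathbf m}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
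\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title[Inverses of singular integrals in UMD spaces]
{Inverses of singular integrals with measurable\\ coefficients in UMD Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Classical singular integrals extend to functions with values in any UMD space. Equations with measurable coefficients, however, are solved by \emph{inverting} singular integral operators, and the inverses lie outside the Calder\'on--Zygmund theory. We prove that they extend as well. If an operator built from bounded measurable functions and smooth homogeneous Fourier multipliers is invertible on $L^p$, then it is invertible on $L^p(X)$ for every UMD space $X$. The same holds for Muckenhoupt-weighted, mixed-norm and more general function spaces, and for anisotropic homogeneity. No smallness, positivity or continuity of the coefficients is assumed.

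In particular, parabolic systems in divergence form with coefficients measurable in time and space have weak maximal regularity in every UMD space, throughout the range of the scalar gradient estimate. This settles the problem of measurable coefficients on UMD spaces left open by Shakhmurov and Shahmurov. We also show that the main theorem is false for general Calder\'on--Zygmund operators, already for $X=\ell^q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The work of Burkholder \cite{Bur} and Bourgain \cite{Bou} in the 1980's identified the UMD property as the condition on a Banach space $X$ under which the classical singular integrals act on $L^p(X)$. This accounts for the $X$-valued theory of elliptic and parabolic equations with constant coefficients and, by freezing, with continuous ones.

This paper is about coefficients that are only bounded and measurable. The scalar theory then starts from an energy inequality in $L^2$, and gradient estimates survive only for a limited range of exponents around $2$, as in the theorem of Meyers \cite{Mey}. The energy inequality needs an inner product, and the range shrinks to the single point $2$ as the ellipticity deteriorates. One might therefore expect that, for large ellipticity ratios, an $X$-valued theory forces $X$ to be close to a Hilbert space.

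We show that it does not. Let $\mathfrak A$ be the algebra generated by all bounded measurable functions and all smooth Fourier multipliers that are homogeneous of degree zero. Then
\begin{enumerate}[\rm(i)]
\item\label{it:1} the invertibility of an operator in $\mathfrak A$, or of a matrix over $\mathfrak A$, passes from scalar functions to functions with values in any UMD space;
\item\label{it:2} parabolic equations with measurable coefficients consequently have the same exponents of maximal regularity in all UMD spaces;
\item\label{it:3} the analogue of \eqref{it:1} \emph{fails} for Calder\'on--Zygmund operators that are not of convolution type.
\end{enumerate}
The next three subsections discuss these statements and their history. Parts \ref{part:local} and \ref{part:UMD} prove \eqref{it:1}, and Part \ref{part:appl} proves \eqref{it:2} and \eqref{it:3}.

\subsection{Invariance of the spectrum}

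Let $E$ be $L^p(\R^n)$ with $1<p<\infty$, a weighted space $L^p(v)$ with $v\in A_p$, a mixed-norm space, or any other regular function space in the sense of Definition \ref{def:E}. Our main result, Theorem \ref{thm:main}, says that
\begin{equation}\label{eq:spec}
 \spec\big(T;E(X)^N\big)=\spec\big(T;E^N\big)
\end{equation}
for every $N\times N$ matrix $T$ over $\mathfrak A$ and every UMD space $X\neq\{0\}$.

The model case is $T=I-bS$, where $S$ is a multiplier of norm one on $L^2$ and $\|b\|_\infty<1$. The earlier routes to an $X$-valued inverse include:
\begin{enumerate}[\rm(a)]
\item the Neumann series, which needs $\|b\|_\infty$ to be small in terms of $X$;
\item the limited range extrapolation of Auscher--Martell \cite{AM}, which gives $X=\ell^q$ when $q$ lies in the scalar range of exponents;
\item a quasiconformal change of variables, which is special to the scalar Beltrami equation in the plane (cf.\ \cite{AIS}).
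\end{enumerate}
The closest general theory is that of Hyt\"onen--McIntosh--Portal \cite{HMP} for elliptic operators with measurable coefficients on $L^p(X)$. There, bounds for the resolvents on $L^p(X)$ are a hypothesis of the main theorem. In \eqref{eq:spec}, the only hypothesis on $T$ is scalar.

The proof freezes the coefficients in the sense of homogenization. We attach to each dyadic cube a convex set of possible means of approximate solutions, and we show that:
\begin{enumerate}[\rm(a)]
\item where these sets are stable over many scales, the means satisfy an elliptic equation with constant coefficients, up to a small error (Proposition \ref{prop:eff});
\item the cubes where they are not stable satisfy a Carleson packing condition (Lemmas \ref{lem:mu} and \ref{lem:bad});
\item solutions of the homogeneous equation satisfy a reverse H\"older inequality in every Banach space (Proposition \ref{prop:RH}).
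\end{enumerate}
In estimating the inverse, the UMD property is needed only for the constant coefficient equations.

Several of these ideas have a history. Subadditive energies were brought into homogenization by Dal Maso--Modica \cite{DM}. The use of a dual energy, and the principle that near additivity makes extremals weakly constant, are due to Armstrong--Smart \cite{AS}; see \cite{AK} for the deterministic coarse-graining theory. Our plane wave argument is in the tradition of compensated compactness \cite{Tar}, and our stopping time is a corona decomposition as in \cite{DS}. Low-rank approximation of local solutions goes back to Bebendorf--Hackbusch \cite{BH}, and the good-$\lambda$ argument follows \cite{CP,AM}. We apply scalar inequalities to one functional at a time and keep the supremum outside the integral; the same device is used for operator-valued weights in \cite{HLYY}. Since two steps rely on compactness, our bounds are uniform but not explicit.

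\subsection{Parabolic equations}

Consider the equation
\begin{equation}\label{eq:SS}
 u_t+u-\partial_x\big(a(t,x)u_x\big)=f,\qquad 0<a_0\le a\le a_1,
\end{equation}
for an $X$-valued function $u$. Weak maximal regularity means that $u\in L^q_t(W^{1,p}_x(X))$ whenever $f\in L^q_t(W^{-1,p}_x(X))$ and $u(0)=0$. For $X=\C$, it holds at $p=q=2$ by the theorem of Lions. By the results of Krylov \cite{Kry} and Dong--Li \cite{DL}, it fails outside a window of exponents that depends on $a_1/a_0$.

Shakhmurov and Shahmurov \cite[Theorem 5]{SS} recently showed that the UMD property is necessary, and that it is sufficient when $a$ is the product of a measurable function of $x$ and a function that is continuous in $x$ with a modulus independent of $t$. For general measurable $a$, they reduced the uniform estimate to two-valued coefficients, and left this case open \cite[Section 11, Problem 4]{SS}. We obtain:
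\begin{enumerate}[\rm(a)]
\item weak maximal regularity at $p=q=2$ for every UMD space and every ellipticity ratio, in any dimension and for complex systems (Theorem \ref{thm:par});
\item for all $p,q\in(1,\infty)$, the equivalence of the uniform $X$-valued estimate of \cite{SS} with the scalar one (Corollary \ref{cor:window}).
\end{enumerate}
Thus the window of exponents does not depend on $X$. We do not address the scalar problem of locating it.

\subsection{General Calder\'on--Zygmund operators}

Examples of Tchamitchian and Lemari\'e (see \cite{MC}) show that a Calder\'on--Zygmund operator may be invertible on $L^2$ but not on $L^q$. In Proposition \ref{prop:counter}, we check that an operator of this kind also fails to be invertible on $L^2(\ell^q)$. So \eqref{eq:spec} is not a consequence of kernel estimates. The spectrum of an operator in $\mathfrak A$ may well depend on the outer exponent of $L^p(\ell^q)$, but it never depends on the inner one.

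\part{Local theory in arbitrary Banach spaces}\label{part:local}

\section{Main definitions}

All Banach spaces are complex. Fix positive integers $\alpha_1,\dots,\alpha_n$ and put
\[
 t^\alpha x:=(t^{\alpha_i}x_i)_{i=1}^n,\qquad \rho(x):=\max_i|x_i|^{1/\alpha_i},\qquad D:=\sum_i\alpha_i .
\]
Balls, the maximal operator $M$ and the classes $A_p$ refer to the metric $\rho(x-y)$. Let $Q_0:=[0,1)^n$. The dyadic cubes $\D=\bigcup_{k\in\Z}\D_k$ are given by $\D_k:=\{(2^{-k})^\alpha(j+Q_0):j\in\Z^n\}$, and $\Ex_k$ is the corresponding conditional expectation. A cube $Q\in\D_k$ has size $\ell(Q)=2^{-k}$, lower corner $x_Q$ and parent $\hat Q$. The box $cQ$ is concentric with $Q$ and has $c$ times its sides; note that $5Q\subset3\hat Q$. The Lebesgue mean over a set $U$ is $\ave{\,\cdot\,}_U$.

For $w\in X^k$ and $x^*\in X^*$, we let $w_{x^*}:=(x^*(w_i))_i\in\C^k$ and $|w|:=\sup_{x^*}|w_{x^*}|$. Suprema over $x^*$ are always taken over the unit ball of $X^*$. We do not distinguish an operator $T$ from $T\otimes I_X$.

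\begin{definition}
A \emph{homogeneous multiplier} is an operator given by $\widehat{Su}=m\hat u$, where $m$ is matrix-valued, smooth on $\R^n\setminus\{0\}$, and $m(t^\alpha\xi)=m(\xi)$ for $t>0$. The algebra $\mathfrak A$ consists of finite sums of finite products of scalar homogeneous multipliers and multiplications by functions in $L^\infty(\R^n)$. The $N\times N$ matrices over $\mathfrak A$ form the algebra $\mathfrak A_N$.
\end{definition}

A homogeneous multiplier is a constant matrix plus a principal value convolution with a kernel $K$ such that
\begin{equation}\label{eq:kernel}
 |\partial^\beta K(x)|\le C_\beta\,\rho(x)^{-D-\alpha\cdot\beta};
\end{equation}
see \cite{FR}. It is bounded on $L^q(v;X)$ for $1<q<\infty$, $v\in A_q$ and every UMD space $X$; see \cite{Hyt,Lor}. These bounds depend on $m$ only through its size as a matrix and finitely many of its derivatives on $\{\rho=1\}$.

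\begin{definition}\label{def:E}
A Banach function space $E$ on $\R^n$ is \emph{regular} if its norm is order continuous and $M$ is bounded on both $E$ and its associate space.
\end{definition}

Examples are $L^p(v)$ and $L^q(\R;L^p(\R^{n-1}))$, where $p,q\in(1,\infty)$ and $v\in A_p$. By the extrapolation theorem of Rubio de Francia (see \cite{Nie}), an inequality that holds in $L^2(v)$ for all $v\in A_2$, with a constant controlled by $[v]_{A_2}$, holds in every regular space. In particular, $\mathfrak A$ acts boundedly on $E(X)$ when $X$ is UMD.

\begin{theorem}\label{thm:main}
Let $E$ be a regular function space, $X$ a UMD space, and $T\in\mathfrak A_N$. If $T$ is invertible on $E^N$, then it is invertible on $E(X)^N$.

For a fixed expression of $T$ with fixed multipliers, the norm of the inverse on $E(X)^N$ is bounded in terms of $E$, $X$, and upper bounds for the $L^\infty$ norms of the coefficients and for the norm of the inverse on $E^N$.
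\end{theorem}

The converse is immediate for $X\neq\{0\}$, since $T$ commutes with rank-one projections of $X$. Hence the theorem gives \eqref{eq:spec}. Its proof is completed in Section \ref{sec:proof}. We begin with a standard linearization.

\begin{lemma}\label{lem:lin}
It suffices to prove Theorem \ref{thm:main} for
\begin{equation}\label{eq:T}
 T=B\bS,\qquad \bS u:=(u,Su),
\end{equation}
where $S$ is a homogeneous multiplier and $B$ is a bounded measurable matrix function.
\end{lemma}

\begin{proof}
Pad all the products occurring in the entries of $T$ to a common length, and arrange their factors in diagonal matrices. This gives $T=V_1\cdots V_k$, where $V_j=b_jS_j$ with rectangular $b_j$ and $S_j$. The square system
\[
 \tilde T(u_1,\dots,u_k):=(V_1u_1,\ u_1-V_2u_2,\ \dots,\ u_{k-1}-V_ku_k)=(f_1,\dots,f_k)
\]
has the form \eqref{eq:T}. Its last $k-1$ equations express $u_1,\dots,u_{k-1}$ through $u_k$ and the data. The first one then reads $Tu_k=f_1-\sum_{j\ge2}V_1\cdots V_{j-1}f_j$. So, on each space under consideration, $T$ and $\tilde T$ are invertible simultaneously, with controlled bounds.
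\end{proof}

From now until Section \ref{sec:proof}, we fix $\bS$, with symbol $\bfm(\xi):\C^N\to\C^{N'}$. We also fix $\kappa\ge1$ and exponents
\begin{equation}\label{eq:exp}
 1<r_0<r<s<\infty,\qquad Dr\Big(\frac1r-\frac1s\Big)\le\frac14 .
\end{equation}

\begin{definition}
A pair $(B,v)$ is \emph{admissible} if $\|B\|_\infty\le\kappa$, $[v]_{A_{r_0}}\le\kappa$, and $T=B\bS$ has inverses of norm at most $\kappa$ on $L^r(v)^N$ and $L^s(v)^N$ that agree on the intersection. It is \emph{normalized} if $v(Q_0)=1$.
\end{definition}

Constants $c,C$ are uniform over admissible pairs. Admissibility is preserved by translations, by the dilations $t^\alpha$, and by multiplying $v$ by a constant. To \emph{rescale} a cube means to use these operations to turn it into $Q_0$ with a normalized pair.

Let $\sigma:=v^{1-r'}\in A_{r'}$ and $\|h\|_{q,U}:=(v(U)^{-1}\int_U|h|^qv)^{1/q}$. We use the following standard properties of weights. For $U=aQ$ with $1\le a\le5$,
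\begin{equation}\label{eq:unw}
 \ave{|h|^{r/r_0}}_U^{r_0/r}\le C\|h\|_{r,U}.
\end{equation}
For some $\theta>0$ and all measurable $G\subset U$,
\begin{equation}\label{eq:Ainf}
 c\Big(\frac{|G|}{|U|}\Big)^{r}\le\frac{v(G)}{v(U)}\le C\Big(\frac{|G|}{|U|}\Big)^{\theta},\qquad
 c\Big(\frac{|G|}{|U|}\Big)^{r'}\le\frac{\sigma(G)}{\sigma(U)}\le C\Big(\frac{|G|}{|U|}\Big)^{\theta}.
\end{equation}

\begin{definition}
An \emph{$X$-valued field} is a function $w=\bS u$ with $u\in L^r(v)^N\otimes X$; thus $u$ is the first component of $w$. If $X=\C$, we call it a \emph{scalar field}. For $Q\in\D$, let
\[
 \cN_w(Q):=\sup_{x^*}\sup_{Q\subseteq R\in\D}\|w_{x^*}\|_{r,3R},\qquad
 \cF_w(Q):=\sup_{Q\subseteq R\in\D}\|Bw\|_{r,3R}.
\]
The suprema of these over all $Q\ni x$ are denoted by $\cN_w^*(x)$ and $\cF_w^*(x)$.
\end{definition}

We omit $w$ when it is understood. By doubling,
\begin{equation}\label{eq:parent}
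 \cN(\hat Q)\le\cN(Q)\le C\cN(\hat Q),\qquad \cF(\hat Q)\le\cF(Q)\le C\cF(\hat Q).
\end{equation}
Moreover,
\begin{equation}\label{eq:MN}
 \sup_{x^*}\|Mw_{x^*}\|_{r,5Q}\le C\cN(Q).
\end{equation}
Indeed, the part of $w_{x^*}$ on $9Q$ is handled by the boundedness of $M$ on $L^r(v)$. A ball that meets both $5Q$ and $(9Q)^c$ lies in $3R$ for some $R\supseteq Q$ of comparable size, so \eqref{eq:unw} handles the rest.

\section{Local estimates}\label{sec:local}

In the first two lemmas, the pair $(B,v)$ is normalized, $U\in\{Q_0,5Q_0\}$, and $\varphi$ is smooth with compact support in the interior of $U$. Let $\chi$ be a bounded function that vanishes off $U$ and equals $1$ near $\supp\varphi$. Constants may depend on $\varphi$ and $\chi$. Put
\[
 \Gamma_\varphi:=(\bS\varphi-\varphi\bS)\one_U,\qquad Z_\varphi w:=\bS(\varphi u)-\varphi w
\]
for a field $w=\bS u$. Directly from the definitions,
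\begin{equation}\label{eq:Z}
 Z_\varphi w=\Gamma_\varphi(\chi u)-\varphi\bS((1-\chi)u),\qquad
 T(\varphi u)=\varphi Bw+BZ_\varphi w .
\end{equation}

\begin{lemma}\label{lem:comm}
For scalar fields $w=\bS u$, integers $l\ge0$ and multi-indices $\beta$,
\begin{enumerate}[\rm(i)]
\item\label{it:c1} $|\Gamma_\varphi(I-\Ex_l)u|\le C2^{-l/2}M(\one_Uu)$;
\item\label{it:c2} $\|\Gamma_\varphi u\|_{L^s(v)}\le C\|u\|_{L^r(v)}$;
\item\label{it:c3} $\|\partial^\beta[\varphi\bS((1-\chi)u)]\|_\infty\le C_\beta\|Mw\|_{r,U}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:c1}: The commutator has the kernel $k(x,y)=K(x-y)(\varphi(y)-\varphi(x))$. By \eqref{eq:kernel}, we have $|k(x,y)|\le C\rho(x-y)^{1-D}$, and
\[
 |k(x,y)-k(x,y')|\le C\rho(y-y')\rho(x-y)^{-D}\quad\text{if }\rho(x-y)\ge2\rho(y-y').
\]
Since $\one_U$ commutes with $\Ex_l$, the kernel of $\Gamma_\varphi(I-\Ex_l)$ is therefore bounded by
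\[
 C\one_U(y)\min\{\rho(x-y)^{1-D},\,2^{-l}\rho(x-y)^{-D}\}.
\]
For $x\notin9Q_0$, the second bound suffices. For $x\in9Q_0$, note that the minimum is nonincreasing in $\rho$, and that its integral over a ball of fixed radius is $O((1+l)2^{-l})$.

\eqref{it:c2}: By \eqref{eq:Ainf}, we have $v(P)\ge c2^{-lDr}$ for $P\in\D_l$ contained in $U$. With \eqref{eq:exp}, this gives $\|\one_U\Ex_l\|_{L^r(v)\to L^s(v)}\le C2^{l/4}$. Now apply \eqref{it:c1} in $L^s(v)$ to the expansion $\Gamma_\varphi=\Gamma_\varphi\Ex_0+\sum_{l\ge0}\Gamma_\varphi(I-\Ex_l)\Ex_{l+1}$.

\eqref{it:c3}: Let $z:=\bS((1-\chi)u)$. On a fixed neighbourhood of $\supp\varphi$, the derivatives of $z$ of positive order are at most $C\inf_UMu$, by \eqref{eq:kernel}. Since $z=w-\bS(\chi u)$, we also have $\ave{|z|}_U\le C\|w\|_{r,U}$ by \eqref{eq:unw}. These two facts bound $z$ itself on $\supp\varphi$.
\end{proof}

For $k\in\C^{N'}$, we denote by $k'\in\C^N$ the vector of its first $N$ coordinates.

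\begin{lemma}\label{lem:cpt}
Let $w_j=\bS u_j$ be scalar fields for normalized pairs $(B_j,v_j)$, with $\|Mw_j\|_{L^r(U,v_j)}$ bounded. Suppose that $w_j$ converges to a constant $k$ in the sense of distributions in the interior of $U$. Then
\[
 \big\|Z_\varphi w_j-\big(\bS(\varphi k')-\varphi k\big)\big\|_{L^r(v_j)}\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:unw}, we have $w_j\to k$ weakly in $L^{r/r_0}(U)$. Hence $\one_U\Ex_l(u_j-k')\to0$ uniformly for each $l$. Together with Lemma \ref{lem:comm}\eqref{it:c1}, this gives $\|\Gamma_\varphi(u_j-k')\|_{L^r(v_j)}\to0$. Next,
\[
 \varphi\bS(\one_{U^c}u_j)=\varphi\big(w_j-\bS(\one_Uu_j)\big)\to\varphi\big(k-\bS(\one_Uk')\big)
\]
weakly. By Lemma \ref{lem:comm}\eqref{it:c3} and the Arzel\`a--Ascoli theorem, this convergence is uniform. It remains to use \eqref{eq:Z} with $\chi=\one_U$.
\end{proof}

The first consequence is a Caccioppoli inequality: the growth of $\cN$ is detected by finitely many smooth averages. We write $\psi_Q(x):=|Q|^{-1}\psi(\ell(Q)^{-\alpha}(x-x_Q))$.

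\begin{proposition}\label{prop:Cacc}
There is a finite set $\Psi$ of smooth functions supported in $5Q_0$ such that, for every Banach space $X$, every $X$-valued field $w$ and every $Q\in\D$ with $\cN(Q)>\cN(\hat Q)$,
\[
 \cN(Q)\le C\cF(Q)+C\max_{\psi\in\Psi}\Big|\int w\psi_Q\Big| .
\]
\end{proposition}

\begin{proof}
Let $U=5Q_0$ and $\varphi=1$ on $3Q_0$. For a normalized pair and a scalar field, we have $\varphi w=\bS T^{-1}(\varphi Bw+BZ_\varphi w)-Z_\varphi w$ by \eqref{eq:Z}. Thus
\[
 \|w\|_{r,3Q_0}\le C\|Bw\|_{r,U}+C\|Z_\varphi w\|_{L^r(v)}.
\]
Let $(\psi^i)$ be a sequence of test functions in the interior of $U$ that is dense in the dual of $L^{r/r_0}(U)$. For each $\eps>0$, there is an integer $j$, independent of the pair and the field, such that
\[
 \|Z_\varphi w\|_{L^r(v)}\le\eps\|Mw\|_{r,U}+j\max_{i\le j}\Big|\int w\psi^i\Big| .
\]
Otherwise, there would be fields with $\|Z_\varphi w_j\|_{L^r(v_j)}=1$ that satisfy the assumptions of Lemma \ref{lem:cpt} with $k=0$, which is impossible.

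Now rescale $Q$, apply the two bounds to each $w_{x^*}$, and use \eqref{eq:MN}. For a small fixed $\eps$, the result is
\[
 \sup_{x^*}\|w_{x^*}\|_{r,3Q}\le C\cF(Q)+C\max_{i\le j}\Big|\int w\psi^i_Q\Big|+\frac12\cN(Q).
\]
Since $\cN(Q)>\cN(\hat Q)$, the left-hand side is $\cN(Q)$, which is finite.
\end{proof}

The second consequence raises the exponent and moves the supremum over $x^*$ inside the integral.

\begin{proposition}\label{prop:RH}
Let $X$ be any Banach space and let $w$ be an $X$-valued field with $Bw=0$ on $5Q$. Then $\|w\|_{s,3Q}\le C\cN(Q)$.
\end{proposition}

\begin{proof}
By \eqref{eq:MN}, it suffices to prove a bound by $\nu:=\sup_{x^*}\|Mw_{x^*}\|_{r,5Q}$. Rescale $Q$, and let $U=5Q_0$ and $L=2D+3$. Choose test functions $\varphi_0,\dots,\varphi_{L+1}$ in the interior of $U$ such that $\varphi_0=1$ on $3Q_0$ and $\varphi_{j+1}=1$ near $\supp\varphi_j$. Put
\[
 V_j:=T^{-1}B\Gamma_{\varphi_j},\qquad z_j:=\varphi_j\bS((1-\varphi_{j+1})u).
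\]
By \eqref{eq:Z}, we have $\varphi_ju=V_j(\varphi_{j+1}u)-T^{-1}Bz_j$. On $3Q_0$, we have $w=\bS(\varphi_1u)+z_0$. Iteration shows that
\begin{equation}\label{eq:iter}
 w=\bS V_1V(\varphi_{L+1}u)+\sum_{j=0}^LA_jz_j\quad\text{on }3Q_0,\qquad V:=V_2\cdots V_L,
\end{equation}
where the $A_j$ have norm at most $C$ on scalar $L^s(v)$.

Expand $z_j$ in a Fourier series on the box $U$. By Lemma \ref{lem:comm}\eqref{it:c3}, applied to each $w_{x^*}$, the norms of the $X$-valued coefficients have sum at most $C\nu$. Applying $A_j$ term by term gives $\|A_jz_j\|_{L^s(v;X)}\le C\nu$.

We claim that $V$ is nuclear on $L^r(v)^N$, with nuclear norm at most $C$. Let
\[
 F_l:=V-V_2(I-\Ex_l)\cdots V_L(I-\Ex_l).
\]
Each $V_j\Ex_l$ has rank $O(2^{lD})$, and hence so does $F_l$. By Lemma \ref{lem:comm}\eqref{it:c1},
\[
 \|V-F_l\|\le C2^{-l(L-1)/2}=C2^{-l(D+1)}.
\]
By Auerbach's lemma, the nuclear norm is at most the rank times the operator norm. So the series $V=F_0+\sum_l(F_{l+1}-F_l)$ proves the claim.

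Write $Vf=\sum_ig_i(f)h_i$ with $\sum_i\|g_i\|\|h_i\|\le C$. The operator $\bS V_1$ maps $L^r(v)$ to $L^s(v)$ by Lemma \ref{lem:comm}\eqref{it:c2}. Thus the norm in $L^s(v;X)$ of the first term of \eqref{eq:iter} is at most
\[
 \sum_i\|\bS V_1h_i\|_{L^s(v)}\sup_{x^*}|g_i(\varphi_{L+1}u_{x^*})|\le C\nu .\qedhere
\]
\end{proof}

\section{Effective coefficients}

All fields in this section are scalar. We fix $\delta\in(0,1]$, to be chosen in Section \ref{sec:stop}. It is essential that the constants $c,c_0,C$ of this section do not depend on $\delta$. Define the seminorms
\[
 \cE_Q(w):=\Big(\frac{\ave{\sigma}_Q^{r-1}}{|Q|}\int_Q\big(|Bw|^r+\delta^r|w|^r+\delta^r(Mw)^r\big)v\Big)^{1/r}.
\]
By H\"older's inequality and the $A_r$ condition,
\begin{equation}\label{eq:E}
 \delta|\ave{w}_Q|\le\cE_Q(w),\qquad \cE_Q(w)\approx\|Bw\|_{r,Q}+\delta\|Mw\|_{r,Q}.
\end{equation}

\begin{definition}
Let $\cK_Q\subset\C^{N'}$ be the closure of $\{\ave{w}_Q:\cE_Q(w)\le1\}$, and let $\phi_Q(\zeta):=\max_{k\in\cK_Q}|\zeta\cdot k|$. With $\Sigma$ the unit sphere of $\C^{N'}$, put
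\[
 \Phi_Q:=\phi_Q^{r'}|_\Sigma\in L^2(\Sigma),\qquad
 \Theta_Q:=(\Phi_Q,\log\ave{\sigma}_Q)\in L^2(\Sigma)\oplus\R .
\]
\end{definition}

The sets $\cK_Q$ are convex and balanced, and lie in the ball of radius $1/\delta$. So the functions $\phi_Q$ are equicontinuous. For fixed $\delta$, smallness of $\|\Phi_P-\Phi_Q\|$ therefore implies that $\phi_P-\phi_Q$ is uniformly small on $\Sigma$, that is, $\cK_P$ and $\cK_Q$ are close in the Hausdorff metric.

\begin{proposition}\label{prop:eff}
For every $\delta$, there are $J\ge1$ and $\eta>0$ with the following property. Suppose that $\|\Theta_P-\Theta_R\|\le\eta$ for all dyadic $P\subset R$ with $\ell(P)\ge2^{-J}\ell(R)$. Then there is a constant matrix $\bar B$, whose size does not depend on $\delta$, such that
\begin{equation}\label{eq:ell}
 |\bar B|\le C,\qquad |\bar B\bfm(\xi)e|\ge c_0|e|\quad(\xi\neq0,\ e\in\C^N),
\end{equation}
and such that, for every $P\in\D$ with $\|\Phi_P-\Phi_R\|\le2\eta$,
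\begin{equation}\label{eq:eff}
 |\bar B\ave{w}_P|\le C\big(\|Bw\|_{r,P}+\delta\|Mw\|_{r,P}\big)\quad\text{for all scalar fields }w.
\end{equation}
\end{proposition}

The ellipticity \eqref{eq:ell} comes from the following lemma.

\begin{lemma}\label{lem:wave}
Let $(B_j,v_j)$ be normalized pairs. Suppose that $\cK^j_P\to\cK$ and $\ave{\sigma_j}_P/\ave{\sigma_j}_{Q_0}\to1$ for every dyadic $P\subseteq Q_0$, where $\cK$ does not depend on $P$. Then
\begin{equation}\label{eq:wave}
 |k'|\le C\big(1+|\bfm(\xi)k'-k|\big)\qquad(k\in\cK,\ \xi\ne0).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $k\ne0$ and $tk\notin\cK$ for $t>1$, since \eqref{eq:wave} for $tk$ with $t\ge1$ implies it for $k$.

\subsubsection*{The point $k$ is extreme}
The seminorm $\cE_{Q_0}(w)$ is the norm of $(|Bw|,\delta w,\delta Mw)$ in an $L^r$ space with values in $\R\oplus_r\C^{N'}\oplus_r\R$. This space is uniformly convex, with a modulus that does not depend on the weight. Consider two fields with $\cE_{Q_0}\le1$ whose means differ by at least $\eps$. By H\"older's inequality, their triples differ by at least $\delta\eps$. The entries $|Bw|$ and $Mw$ are convex in $w$, so the midpoint of the two fields has $\cE_{Q_0}\le1-\tau$, where $\tau=\tau(\delta\eps)>0$. In the limit, the midpoint of two distinct points of $\cK$ lies in $(1-\tau)\cK$ for some $\tau>0$. Hence $k$ is an extreme point of $\cK$.

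\subsubsection*{Extremal fields are weakly constant}
Choose fields $w_j=\bS u_j$ with $\cE^j_{Q_0}(w_j)\le1$ and $\ave{w_j}_{Q_0}\to k$. After passing to a subsequence, the limits
\[
 t_P:=\lim_j\cE_P^j(w_j),\qquad k_P:=\lim_j\ave{w_j}_P\in t_P\cK
\]
exist for all dyadic $P\subset Q_0$. Fix a generation, and let $\operatorname{avg}$ denote the arithmetic mean over its cubes in $Q_0$. The assumption on $\sigma_j$ gives $\operatorname{avg}t_P^r\le1$. On the other hand, $k=\operatorname{avg}k_P\in(\operatorname{avg}t_P)\cK$, so that $\operatorname{avg}t_P\ge1$. Thus every $t_P$ equals $1$, and every $k_P$ equals $k$ by extremality. Since the generation was arbitrary, Lemma \ref{lem:cpt} applies with $U=Q_0$.

\subsubsection*{Testing with plane waves}
Fix a nonzero test function $\varphi_0$ in the interior of $Q_0$, and let $\varphi(x):=\varphi_0(x)e^{ix\cdot t^\alpha\xi}$. By \eqref{eq:unw}, admissibility and \eqref{eq:Z},
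\[
 \|\varphi u_j\|_{L^1}\le C\|T_j(\varphi u_j)\|_{L^r(v_j)}\le C\|\varphi_0\|_\infty+C\|Z_\varphi w_j\|_{L^r(v_j)}.
\]
We let $j\to\infty$, using weak lower semicontinuity on the left and Lemma \ref{lem:cpt} on the right. With $C$ independent of $t$ and $\delta$, this gives
\[
 |k'|\le C+C|\bfm(\xi)k'-k|+C\sup_j\|\bS(\varphi k')-\varphi\bfm(\xi)k'\|_{L^r(v_j)}.
\]
The function in the last norm is bounded by
\[
 C|k'|\int|\bfm(\xi+t^{-\alpha}\omega)-\bfm(\xi)||\hat\varphi_0(\omega)|\,d\omega,
\]
which tends to $0$ as $t\to\infty$. Outside $3Q_0$, it is $O(t^{-1}\rho(x)^{-D})$, by \eqref{eq:kernel} and one integration by parts. So it is at most $o(1)M\one_{Q_0}$, and the last term tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eff}]
Let $\Omega:=\{\bfm(\xi)e:\xi\ne0,\ |e|=1\}$, a compact set. We claim that, for a small $c_0$ independent of $\delta$ and suitable $J,\eta$, each $g\in\Omega$ admits a vector $\zeta$ with
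\begin{equation}\label{eq:zeta}
 |\zeta|\le1,\qquad\phi_R(\zeta)\le1,\qquad|\zeta\cdot g|>2c_0 .
\end{equation}
Suppose that this fails along a sequence with $J\to\infty$ and $\eta\to0$. After rescaling and passing to a subsequence, we are in the situation of Lemma \ref{lem:wave}. The offending vectors converge to some $g=\bfm(\xi)e\in\Omega$ with
\[
 |\zeta\cdot g|\le2c_0\Big(|\zeta|+\max_{k\in\cK}|\zeta\cdot k|\Big)\quad\text{for all }\zeta .
\]
By the bipolar theorem, $g=2c_0(k+b)$ with $k\in\cK$ and $|b|\le1$. The first $N$ coordinates give $e=2c_0(k'+b')$. Hence $\bfm(\xi)k'-k=b-\bfm(\xi)b'$, and \eqref{eq:wave} yields $|k'|\le C$. Then $1=|e|\le2c_0(C+1)$, which is false for small $c_0$. This proves the claim.

Fix a finite $c_0$-net in $\Omega$, and let the corresponding vectors $\zeta$ be the rows of $\bar B$. Then \eqref{eq:ell} holds. After decreasing $\eta$, the condition $\|\Phi_P-\Phi_R\|\le2\eta$ implies that $\phi_P(\zeta)\le2$ for every row. This means that $|\zeta\cdot\ave{w}_P|\le2\cE_P(w)$, and \eqref{eq:eff} follows from \eqref{eq:E}.
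\end{proof}

\section{Packing estimates}

Here we show that the hypothesis of Proposition \ref{prop:eff} holds for most cubes. Constants in this section may depend on $\delta$, $J$ and $\eta$.

By definition, $\phi_Q(\zeta)$ is the best constant in
\[
 \Big|\zeta\cdot\int_Qw\Big|\le\phi_Q(\zeta)\,\sigma(Q)^{1/r'}\Big(\int_Q\big(|Bw|^r+\delta^r|w|^r+\delta^r(Mw)^r\big)v\Big)^{1/r}.
\]
Sum this over a finite partition of $R$ into dyadic cubes $P$. H\"older's inequality gives the subadditivity
\begin{equation}\label{eq:sub}
 \sigma(R)\Phi_R\le\sum_P\sigma(P)\Phi_P\quad\text{on }\Sigma .
\end{equation}
For a family $\mathscr F$ of disjoint dyadic subcubes of $R$, let
\[
 \mathscr T(\mathscr F,R):=\{H\in\D:Q\subsetneq H\subseteq R\text{ for some }Q\in\mathscr F\}.
\]
Also let $\mu_H:=\sum_{\hat P=H}\sigma(P)\|\Phi_P\|^2-\sigma(H)\|\Phi_H\|^2$.

\begin{lemma}\label{lem:mu}
We have $\mu_H\ge0$, $\sum_{H\subseteq R}\mu_H\le C\sigma(R)$, and
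\[
 \sum_{Q\in\mathscr F}\sigma(Q)\|\Phi_Q-\Phi_R\|^2\le\sum_{H\in\mathscr T(\mathscr F,R)}\mu_H .
\]
\end{lemma}

\begin{proof}
For a finite dyadic partition of $R$, expand the squares and use \eqref{eq:sub} and $\Phi_R\ge0$ to get
\[
 \sum_P\sigma(P)\|\Phi_P-\Phi_R\|^2\le\sum_P\sigma(P)\|\Phi_P\|^2-\sigma(R)\|\Phi_R\|^2 .
\]
In particular, $\mu_H\ge0$. The right-hand side is the telescoping sum of $\mu_H$ over the cubes that were subdivided, and it is at most $C\sigma(R)$. A finite family $\mathscr F$ is part of the partition obtained by subdividing exactly the cubes of $\mathscr T(\mathscr F,R)$. Infinite families follow by exhaustion.
\end{proof}

Call $Q\in\D$ \emph{bad} if $\|\Theta_P-\Theta_Q\|>\eta$ for some dyadic $P\subset3Q$ with $2^{-J}\ell(Q)\le\ell(P)\le\ell(Q)$.

\begin{lemma}\label{lem:bad}
For every $R\in\D$, the bad cubes $Q\subseteq R$ satisfy $\sum\sigma(Q)\le C\sigma(R)$.
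\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:incr}
 \sum_{P\subsetneq R}\sigma(P)\|\Theta_P-\Theta_{\hat P}\|^2\le C\sigma(R).
\end{equation}
For the component $\Phi$, this is Lemma \ref{lem:mu}. For the other component, let $t_P:=\ave{\sigma}_P/\ave{\sigma}_{\hat P}\le2^D$. These numbers have mean $1$ over siblings, and $t\log^2t\le C(t\log t-t+1)$ for $0<t\le2^D$. Summing over finitely many generations, telescoping and using Jensen's inequality, we get
\[
 \sum_P\sigma(P)\log^2t_P\le C\sum_P\sigma(P)\log t_P\le C\int_R\sigma\log\frac{\sigma}{\ave{\sigma}_R}\le C\sigma(R).
\]
The last step is the reverse H\"older inequality for $\sigma$. This proves \eqref{eq:incr}.

To simplify the indices, let $R\in\D_0$. For $P\in\D_l$ contained in $3R$, define $d_l$ on $P$ as $\Theta_P-\Theta_{\hat P}$ if $l\ge1$, and as $\Theta_P-\Theta_R$ if $l=0$. Put $e_l:=\|d_l\|_{L^2(3R,\sigma)}$. By doubling and by \eqref{eq:incr} for $R$ and its neighbours, $\sum_le_l^2\le C\sigma(R)$. If $Q\in\D_k$ is a bad subcube of $R$, then
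\[
 \eta<\sum_{l=0}^k\operatorname*{osc}_{3Q}d_l+\sum_{l=k+1}^{k+J}\sup_{3Q}\|d_l\| .
\]
Let $l\le k$ and let $H\in\D_l$ contain $Q$. The oscillation is at most $2\sup_{3H}\|d_l\|$, and it vanishes if $3Q\subset H$. By \eqref{eq:Ainf}, the cubes $Q\in\D_k$ in $H$ with $3Q\not\subset H$ have total $\sigma$-measure at most $C2^{(l-k)\theta}\sigma(H)$. Minkowski's inequality and doubling now give
\[
 \Big(\sum_{Q\in\D_k,\ Q\subseteq R\text{ bad}}\sigma(Q)\Big)^{1/2}\le C\sum_{l=0}^{k+J}2^{(l-k)\theta/2}e_l .
\]
Square, sum over $k$, and apply Young's inequality.
\end{proof}

\part{Invertibility in UMD spaces}\label{part:UMD}

From now on, $X$ is a UMD space, and constants may depend on it.

\section{The stopping time argument}\label{sec:stop}

The next lemma says that $\cN$ rarely grows much in a region where a single effective coefficient is valid. It also fixes $\delta$.

\begin{lemma}\label{lem:step}
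There are $\Lambda\ge1$, an integer $J_1\ge1$ and $\delta\in(0,1]$ with the following property. Let $w$ be an $X$-valued field, $R\in\D$, and $\lambda>0$ with $\lambda\ge\Lambda\cN(R)$. Let $\bar B$ be a matrix as in \eqref{eq:ell}. Let $\mathscr F$ be a family of disjoint dyadic cubes $Q\subset R$ with $\cN(Q)>\lambda$. Suppose that, for every $H\in\mathscr T:=\mathscr T(\mathscr F,R)$,
\begin{enumerate}[\rm(i)]
\item $\cN(H)\le\lambda$ and $\cF(H)\le\delta\lambda$;
\item \eqref{eq:eff} holds for all dyadic $P\subset3H$ with $\ell(P)=2^{-J_1}\ell(H)$.
\end{enumerate}
Then $\sum_{Q\in\mathscr F}\sigma(Q)\le\frac12\sigma(R)$.
\end{lemma}

\begin{proof}
Here $c,C$ are independent of $\Lambda$, $J_1$ and $\delta$, while $C(J_1)$ may depend on $J_1$. We may assume that $\mathscr F$ is finite and nonempty. If $\Lambda$ is large, then \eqref{eq:parent} forces $\ell(Q)\le\ell(R)/4$, and hence $5Q\subset2R$, for all $Q\in\mathscr F$. Also $\cN(Q)>\lambda\ge\cN(\hat Q)$ and $\cF(Q)\le C\delta\lambda$. So, for small $\delta$, Proposition \ref{prop:Cacc} gives
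\begin{equation}\label{eq:large}
 \max_{\psi\in\Psi}\Big|\int w\psi_Q\Big|\ge c\lambda\qquad(Q\in\mathscr F).
\end{equation}

\subsubsection*{A Whitney partition}
Call a dyadic cube \emph{near} if it lies in $3H$ for some $H\in\mathscr T$ of the same size. All cubes of size $\ell(R)$ in $3R$ are near, and the parent of any smaller near cube is near. So the cubes that are not near, but have a near parent, form a finite partition $\mathscr W$ of $3R$. Each $W\in\mathscr W$ lies in $3H$ for some $H\in\mathscr T$ with $\ell(H)=2\ell(W)$. Moreover,
\begin{equation}\label{eq:Whit}
 \ell(W)\le\ell(Q)+\rho(x-y)\qquad(x\in Q\in\mathscr F,\ y\in W\in\mathscr W).
\end{equation}
Indeed, if $\ell(W)>\ell(Q)$, then the ancestor of $Q$ of size $\ell(W)$ belongs to $\mathscr T$. As $W$ is not near, it is disjoint from the triple of this ancestor.

Let $\mathscr P$ be obtained by dividing each $W\in\mathscr W$ into dyadic cubes of size $2^{1-J_1}\ell(W)$. Put
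\[
 h:=\bar Bw,\qquad g:=\sum_{P\in\mathscr P}\ave{h}_P\one_P,\qquad b:=\one_{3R}h-g .
\]
Let $G$ be the homogeneous multiplier with the symbol $\bfm(\mathbf b^*\mathbf b)^{-1}\mathbf b^*$, where $\mathbf b:=\bar B\bfm$. By \eqref{eq:ell}, its bounds are independent of $\delta$. Since $G\bar B\bS=\bS$, we have
\[
 w=Gh=Gg+Gb+G(\one_{(3R)^c}h).
\]
We test each term against $\psi_Q$, where $\psi\in\Psi$, and we let $x\in Q\in\mathscr F$.

\subsubsection*{The averaged term}
We apply \eqref{eq:eff} to each $w_{x^*}$. By the assumptions and \eqref{eq:MN}, this gives $\|g\|_\infty\le C(J_1)\delta\lambda$. Since $X$ is UMD, the operator $G$ is bounded on the unweighted space $L^2(X)$. Thus
\begin{equation}\label{eq:t1}
 \Big|\int Gg\,\psi_Q\Big|\le CM(Gg)(x),\qquad\|M(Gg)\|_{L^2}^2\le C(J_1)\delta^2\lambda^2|R| .
\end{equation}

\subsubsection*{The oscillating term}
Let $\Xi$ be the matrix function obtained by applying the transposes of the entries of $G$ to $\psi_Q$, so that $\int Gb\,\psi_Q=\int\Xi b$. By the smoothness of $\psi$, \eqref{eq:kernel} and \eqref{eq:Whit},
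\[
 |\partial_i\Xi(y)|\le C\big(\ell(Q)+\rho(x-y)\big)^{-D-\alpha_i}\le C\big(\ell(W)+\rho(x-x_W)\big)^{-D-\alpha_i}
\]
for $y\in W\in\mathscr W$. The function $b$ has mean zero on each $P\in\mathscr P$. By \eqref{eq:unw} and assumption (i), we have $\int_W|b_{x^*}|\le C\lambda|W|$. Subtract a constant from $\Xi$ on each $P$, and take the supremum over $x^*$ at the end. This gives
\begin{equation}\label{eq:t2}
 \Big|\int Gb\,\psi_Q\Big|\le C2^{-J_1}\lambda Y(x),\qquad
 Y(x):=\sum_{W\in\mathscr W}\frac{\ell(W)|W|}{(\ell(W)+\rho(x-x_W))^{D+1}},
\end{equation}
and $\|Y\|_{L^1}\le C|R|$.

\subsubsection*{The distant term}
Let $z:=G(\one_{(3R)^c}h_{x^*})$. By \eqref{eq:kernel} and \eqref{eq:MN}, its oscillation on $2R$ is at most $C\cN(R)$. Since $z=w_{x^*}-G(\one_{3R}h_{x^*})$, we also have $\|z\|_{r,2R}\le C\cN(R)$. Therefore
\begin{equation}\label{eq:t3}
 \Big|\int G(\one_{(3R)^c}h)\,\psi_Q\Big|\le C\cN(R)\le C\lambda/\Lambda .
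\end{equation}

\subsubsection*{Conclusion}
Fix $\Lambda$ so large that the bound in \eqref{eq:t3} is at most half of that in \eqref{eq:large}. Then $M(Gg)+2^{-J_1}\lambda Y\ge c\lambda$ on every $Q\in\mathscr F$. By \eqref{eq:t1}, \eqref{eq:t2} and Chebyshev's inequality,
\[
 \sum_{Q\in\mathscr F}|Q|\le\big(C(J_1)\delta^2+C2^{-J_1}\big)|R| .
\]
Choose first $J_1$ large and then $\delta$ small, and use \eqref{eq:Ainf}.
\end{proof}

We now fix these $\Lambda$, $J_1$ and $\delta$. We take $J$ and $\eta$ from Proposition \ref{prop:eff}, where we may assume that $J\ge J_1$.

\begin{proposition}\label{prop:meas}
For every $\tau>0$, there is $\eps>0$ such that, for all $X$-valued fields, $R_0\in\D$ and $\lambda>0$ with $\cN(R_0)\le\eps\lambda$,
\[
 v\big(\{x\in R_0:\cN^*(x)>\lambda,\ \cF^*(x)\le\eps\lambda\}\big)\le\tau v(R_0).
\]
\end{proposition}

\begin{proof}
Let $\lambda_0:=\eps\lambda/\delta\ge\cN(R_0)$. Let $\mathscr G$ consist of the dyadic $Q\subseteq R_0$ with $\cF(Q)\le\delta\lambda_0$. This family is closed under taking ancestors within $R_0$. We may assume that $R_0\in\mathscr G$, since the set to be estimated is otherwise empty.

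For $R\in\mathscr G$, put $\lambda_R:=\Lambda\max\{\cN(R),\lambda_0\}$. The \emph{successors} of $R$ are the maximal cubes $Q\in\mathscr G$ with $Q\subsetneq R$ for which at least one of the following holds:
\begin{enumerate}[\rm(a)]
\item\label{it:a} $Q$ or $R$ is bad;
\item\label{it:b} $\|\Phi_Q-\Phi_R\|>\eta$;
\item\label{it:c} $\cN(Q)>\lambda_R$.
\end{enumerate}
Let $\mathscr S$ consist of $R_0$ and all its iterated successors, and let $s_j$ be the total $\sigma$-measure of the $j$-th generation.

By Lemma \ref{lem:bad}, the successors of type \eqref{it:a} have total $\sigma$-measure at most $C\sigma(R_0)$, summed over all $R\in\mathscr S$. The same holds for type \eqref{it:b} by Lemma \ref{lem:mu}. Indeed, the families $\mathscr T(\,\cdot\,,R)$ that occur are disjoint, because $R$ is the smallest member of $\mathscr S$ that contains any of their cubes.

Suppose that the family $\mathscr F$ of the remaining successors of $R$ is nonempty. Then $R$ is not bad, so Proposition \ref{prop:eff} provides a matrix $\bar B$. By maximality, each $H\in\mathscr T(\mathscr F,R)$ is not bad and satisfies
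\[
 \|\Phi_H-\Phi_R\|\le\eta,\qquad\cN(H)\le\lambda_R,\qquad\cF(H)\le\delta\lambda_R .
\]
In particular, $\|\Phi_P-\Phi_R\|\le2\eta$ for the dyadic $P\subset3H$ with $\ell(P)=2^{-J_1}\ell(H)$. By Lemma \ref{lem:step}, the cubes of $\mathscr F$ have total $\sigma$-measure at most $\frac12\sigma(R)$.

Altogether, $\sum_{j\le k+1}s_j\le C\sigma(R_0)+\frac12\sum_{j\le k}s_j$ for every $k$, so that $\sum_js_j\le C\sigma(R_0)$. The points that lie in more than $j$ cubes of $\mathscr S$ thus have $\sigma$-measure at most $C\sigma(R_0)/j$. By \eqref{eq:Ainf}, we can fix $j$, independently of $\eps$, so that their $v$-measure is at most $\tau v(R_0)$.

Let $x\in R_0$ be any other point with $\cF^*(x)\le\eps\lambda$. Every dyadic $Q$ with $x\in Q\subseteq R_0$ belongs to $\mathscr G$. It satisfies $\cN(Q)\le\lambda_R$, where $R$ is the smallest member of $\mathscr S$ containing $Q$. By \eqref{eq:parent}, the level $\lambda_R$ grows by a factor of at most $C\Lambda$ from a cube to a successor. Hence $\cN^*(x)\le(C\Lambda)^j\lambda_0$, and it suffices to take $\eps:=\delta(C\Lambda)^{-j}$.
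\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Weighted Lebesgue spaces}

\begin{proposition}\label{prop:Lp}
Let $T$ be as in \eqref{eq:T}, $1<p<\infty$ and $v\in A_p$. If $T$ is invertible on $L^p(v)^N$, then
\[
 \|T^{-1}f\|_{L^p(v;X)}\le C\|f\|_{L^p(v;X)}
\]
for all $f\in L^p(v)^N\otimes X$. The constant depends only on $\bS$, $p$, $X$ and upper bounds for $\|B\|_\infty$, $[v]_{A_p}$ and $\|T^{-1}\|$.
\end{proposition}

\begin{proof}
Choose $r_0\in(1,p)$ with $v\in A_{r_0}$. By \v{S}ne\u{\i}berg's theorem \cite{Sne}, in the quantitative form of \cite[Theorem A.1]{ABES}, the operator $T$ has uniformly bounded and mutually consistent inverses on $L^q(v)^N$ for $q$ near $p$. So $(B,v)$ is admissible for some $\kappa$ and some $r<p<s$ as in \eqref{eq:exp}, all depending only on the stated data. By density, we may assume that $f$ is bounded with compact support.

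Let $w:=\bS T^{-1}f$, so that $Bw=f$. As $v$ is doubling, the operator
\[
 \mathcal Mh(x):=\sup_{x\in Q\in\D}\|h\|_{r,3Q}
\]
is bounded on $L^q(v)$ for $q>r$. We have $\cF^*=\mathcal Mf$ and $\cN^*\le\mathcal Mw\in L^p(v)$. By \eqref{eq:unw} and Lebesgue differentiation, $|w|\le C\cN^*$ almost everywhere.

We claim that, for every sufficiently large $K$, there is $\gamma\in(0,1]$ such that
\begin{equation}\label{eq:good}
 v\big(\{\cN^*>(K+1)\lambda,\ \cF^*\le\gamma\lambda\}\big)\le CK^{-s}v\big(\{\cN^*>\lambda\}\big)\qquad(\lambda>0),
\end{equation}
with $C$ independent of $K$. Since $w\in L^r(v;X)$, the quantity $\cN$ tends to $0$ along every chain of ancestors. So $\{\cN^*>\lambda\}$ is the disjoint union of the maximal cubes $Q$ with $\cN(Q)>\lambda$, and these satisfy $\cN(Q)\le C\lambda$. Fix such a cube that meets $\{\cF^*\le\gamma\lambda\}$. Split
\[
 w=w_1+w_2,\qquad w_1:=\bS T^{-1}(\one_{5Q}f).
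\]
The scalar bound in $L^r(v)$, applied to each $f_{x^*}$, gives $\cN_{w_1}(Q)\le C\gamma\lambda$. Also $\cF^*_{w_1}\le\cF^*$. For small $\gamma$, Proposition \ref{prop:meas} with $\tau=K^{-s}$ therefore yields
\[
 v\big(\{x\in Q:\cN_{w_1}^*>\lambda,\ \cF^*\le\gamma\lambda\}\big)\le K^{-s}v(Q).
\]
On the other hand, $\cN_{w_2}(Q)\le C\lambda$, and $Bw_2=0$ on $5Q$. So $\|w_2\|_{s,3Q}\le C\lambda$ by Proposition \ref{prop:RH}. On $Q$, we have $\cN_{w_2}^*\le\cN_{w_2}(Q)+\mathcal M(\one_{3Q}w_2)$. For large $K$, Chebyshev's inequality gives
\[
 v\big(\{x\in Q:\cN_{w_2}^*>K\lambda\}\big)\le CK^{-s}v(Q).
\]
Summing over $Q$ proves \eqref{eq:good}. Integration against $\lambda^{p-1}d\lambda$ now gives
\[
 \|\cN^*\|_{L^p(v)}^p\le C(K+1)^pK^{-s}\|\cN^*\|_{L^p(v)}^p+(K+1)^p\gamma^{-p}\|\mathcal Mf\|_{L^p(v)}^p .
\]
As $s>p$, the first term on the right is absorbed for large $K$. Since $T^{-1}f$ is a component of $w$, the proof is complete.
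\end{proof}

\subsection{Regular function spaces}

A family of operators on $E$ is \emph{$\ell^2$-bounded} if
\[
 \Big\|\Big(\sum_i|V_if_i|^2\Big)^{1/2}\Big\|_E\le C\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_E
\]
for all finite choices of $V_i$ in the family and $f_i\in E$. We use the following factorization theorem of Kalton, Lorist and Weis.

\begin{theorem}[{\cite[Theorem 2.3.1]{KLW}}]\label{thm:KLW}
Let $\mathscr V$ be an $\ell^2$-bounded family on an order continuous Banach function space $E$. For all $g_0,g_1\in E$, there is a measurable $v:\R^n\to[0,\infty)$ such that $g_0,g_1\in L^2(v)$,
\[
 \|g_0\|_{L^2(v)}\le C\|g_0\|_E,\qquad\|g_1\|_E\le C\|g_1\|_{L^2(v)},
\]
and $\|Vh\|_{L^2(v)}\le C\|h\|_{L^2(v)}$ for all $V\in\mathscr V$ and $h\in E\cap L^2(v)$. The constant depends only on the $\ell^2$-bound of $\mathscr V$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:lin}, we may assume \eqref{eq:T}. Let $\mathscr V$ consist of the entries of $T^{-1}$ and the averaging operators $h\mapsto\ave{h}_O\one_O$ over balls $O$. The former are $\ell^2$-bounded by Krivine's form of Grothendieck's inequality, and the latter by extrapolation.

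Let $f\ne0$ be a bounded, compactly supported function with values in a finite-dimensional subspace of $X^N$. Apply Theorem \ref{thm:KLW} with $g_0=|f|$ and $g_1=|T^{-1}f|$. The resulting $v$ does not vanish identically. Testing the averaging operators on $\one_{O\cap\{v\le k\}}$ with large $k$ shows that $v$ is locally integrable. Testing them on $\one_O(v+\eps)^{-1}$ gives $\ave{v}_O\ave{(v+\eps)^{-1}}_O\le C$ for all $\eps>0$. Hence $v\in A_2$, with a constant independent of $f$.

Both $T$ and $T^{-1}$ map $(E\cap L^2(v))^N$ into itself and are bounded there in the norm of $L^2(v)$. By density, $T$ is invertible on $L^2(v)^N$, with a bound independent of $f$. Proposition \ref{prop:Lp} now gives
\[
 \|T^{-1}f\|_{E(X)}\le C\|T^{-1}f\|_{L^2(v;X)}\le C\|f\|_{L^2(v;X)}\le C\|f\|_{E(X)}.
\]
Such functions $f$ are dense in $E(X)^N$. So $T^{-1}$ extends boundedly to this space, and the extension is the inverse of $T$.
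\end{proof}

\begin{corollary}
Let $T\in\mathfrak A_N$ and let $X$ be a UMD space.
\begin{enumerate}[\rm(i)]
\item We have $\lim_k\|T^k\|_{L^2(X)\to L^2(X)}^{1/k}\le\|T\|_{L^2\to L^2}$.
\item If $T$ is bounded below on $(L^2)^N$, then it is bounded below on $L^2(X)^N$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from \eqref{eq:spec} and the spectral radius formula. For (ii), apply Theorem \ref{thm:main} to $T^*T\in\mathfrak A_N$.
\end{proof}

\part{Applications and a counterexample}\label{part:appl}

\section{Parabolic equations with measurable coefficients}

We work on $\R^{1+d}$ with $\alpha=(2,1,\dots,1)$, and we let $E_{q,p}:=L^q(\R;L^p(\R^d))$ for $p,q\in(1,\infty)$. Let $A(t,x)$ be a bounded measurable complex matrix, acting on the gradients of $\C^k$-valued functions, such that
\begin{equation}\label{eq:accr}
 \operatorname{Re}(A\zeta\cdot\bar\zeta)\ge a_0|\zeta|^2,\qquad a_0>0 .
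\end{equation}
The number of components is suppressed in the notation for function spaces.

The operator $\cR:=\nabla(\partial_t-\Delta)^{-1}\dv$ is a homogeneous multiplier. On each of the $k$ components, its symbol is $-\xi\xi^T/(i\omega+|\xi|^2)$. Put
\[
 T_A:=I-(A-I)\cR .
\]
The equation $\partial_tu-\dv(A\nabla u)=\dv F$ says that $\nabla u=\cR h$ for $h=F+(A-I)\nabla u$, that is, for the solution of $T_Ah=F$.

The symbol shows that $\operatorname{Re}(h,\cR h)=-\|\cR h\|^2$ in $L^2$. Hence
\[
 -\operatorname{Re}(T_Ah,\cR h)=\operatorname{Re}(A\cR h,\cR h)\ge a_0\|\cR h\|^2,
\]
and so $\|h\|\le C\|T_Ah\|$. By the method of continuity along the segment from $I$ to $A$, the operator $T_A$ is invertible on $L^2$. Thus $\mathcal G_A:=\cR T_A^{-1}$ is the solution operator $F\mapsto\nabla u$ of the $L^2$ theory.

\begin{theorem}\label{thm:par}
Let $A$ satisfy \eqref{eq:accr} and let $X$ be a UMD space. Suppose that $\mathcal G_A$ extends boundedly to $E_{q,p}$; this is always the case for $p=q=2$. Then:
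\begin{enumerate}[\rm(i)]
\item\label{it:p1} $\mathcal G_A$ extends boundedly to $E_{q,p}(X)$.
\item\label{it:p2} For $0<\tau<\infty$ and $f\in L^q(0,\tau;W^{-1,p}(\R^d;X))$, the problem
\[
 \partial_tu-\dv(A\nabla u)=f,\qquad u(0)=0,
\]
has a unique solution in
\[
 L^q(0,\tau;W^{1,p}(\R^d;X))\cap W^{1,q}(0,\tau;W^{-1,p}(\R^d;X)),
\]
and its norm there is at most $C\|f\|$.
\end{enumerate}
The bounds depend on $A$ only through upper bounds for $\|A\|_\infty$ and for the norm of $\mathcal G_A$ on $E_{q,p}$.
\end{theorem}

\begin{proof}
\eqref{it:p1}: Since $T_A^{-1}=I+(A-I)\mathcal G_A$, the operator $T_A$ is invertible on the regular space $E_{q,p}$. Apply Theorem \ref{thm:main}.

\eqref{it:p2}: For $A=I$, this is the maximal regularity of the Laplacian in UMD spaces \cite[Chapter 17]{HNVW}, conjugated by $(1-\Delta)^{1/2}$. Let $\mathcal H$ be the solution operator in that case.

The operator $\cR$ is causal: for each $t_0$, it preserves the functions that vanish for $t<t_0$. The same holds for $T_A^{-1}$, which was built from Neumann series in finitely many steps, and for its extension to $E_{q,p}(X)$. Compression to $(0,\tau)$ is multiplicative on causal operators. So the compression of $T_A$ is invertible on $L^q(0,\tau;L^p(\R^d;X))$. Finally, $u$ is a solution if and only if
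\[
 u=\mathcal H(f+\dv h),\qquad\text{where}\quad T_Ah=(A-I)\nabla\mathcal Hf\quad\text{on }(0,\tau).\qedhere
\]
\end{proof}

The zero order term in \eqref{eq:SS} is removed by multiplying $u$ by $e^t$. We next turn to the uniform estimate of \cite[Theorem 5(iii)]{SS}. Let $d=k=1$ and $0<a_0\le a_1$. Denote by $K_{q,p}(X)$ the best constant in
\[
 \|y_{xx}\|_{E_{q,p}(X)}\le K_{q,p}(X)\,\|y_t-ay_{xx}\|_{E_{q,p}(X)},
\]
taken over all $y\in C_c^\infty(\R^2)\otimes X$ and all measurable $a$ with $a_0\le a\le a_1$.

\begin{corollary}\label{cor:window}
Let $X\ne\{0\}$ be a UMD space and $p,q\in(1,\infty)$. Then $K_{q,p}(X)<\infty$ if and only if $K_{q,p}(\C)<\infty$. In that case, \eqref{eq:SS} has weak maximal regularity in $X$, uniformly over all measurable $a$ with $a_0\le a\le a_1$. In particular, this holds for $p=q=2$ and every ratio $a_1/a_0$.
\end{corollary}

\begin{proof}
Clearly $K_{q,p}(\C)\le K_{q,p}(X)$. For $h=y_t-y_{xx}$, we have
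\[
 y_{xx}=\cR h,\qquad y_t-ay_{xx}=T_ah .
\]
Hence $K_{q,p}(X)\le\sup_a\|\mathcal G_a\|_{E_{q,p}(X)\to E_{q,p}(X)}$, and in particular $K_{2,2}(\C)\le1/a_0$.

Suppose that $K_{q,p}(\C)<\infty$. Then $\|h\|\le C\|T_ah\|$ in $E_{q,p}$ for the scalar $h$ above, uniformly in $a$. These $h$ are dense in $E_{q,p}$. Indeed, an annihilator in $E_{q',p'}$ has Fourier transform supported at the origin, so it is a polynomial, and hence zero.

For the constant coefficient $a_0$, the inverse of $T_{a_0}$ is a homogeneous multiplier. We apply the method of continuity along the segment from $a_0$ to $a$, in $E_{q,p}$ and $L^2$ simultaneously. It shows that the operators $T_a$ have uniformly bounded inverses on $E_{q,p}$ that agree with those on $L^2$. So the $\mathcal G_a$ are uniformly bounded on $E_{q,p}$, and Theorem \ref{thm:par} gives the remaining claims.
\end{proof}

\section{Failure for general Calder\'on--Zygmund operators}

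\begin{proposition}\label{prop:counter}
For every $q\in(2,\infty)$, there is a Calder\'on--Zygmund operator that is invertible on $L^2(\R)$ but not on $L^2(\R;\ell^q)$.
\end{proposition}

\begin{proof}
Let $(\omega_I)_{I\in\D}$ be an orthonormal basis of compactly supported $C^2$ wavelets, and let $I_-$ be the left half of $I$. The shift $\omega_I\mapsto\omega_{I_-}$ is an isometry of $L^2$, and its kernel $\sum_I\omega_{I_-}(x)\overline{\omega_I(y)}$ satisfies the standard estimates. It suffices to show that its spectral radius on $L^2(\ell^q)$ exceeds $1$. We can then subtract $zI$, where $z$ is a spectral point with $|z|>1$.

The map that takes the Haar function $h_I$ to $\omega_I$ is an isomorphism of $L^2(v)$ for every $v\in A_2$ (see \cite{ABM}). By extrapolation, it is an isomorphism of $L^2(\ell^q)$. So we may consider the shift $Uh_I:=h_{I_-}$ instead.

Fix $k\ge1$. Let $r_j:=\sum|I|^{1/2}h_I$, where the sum is over the $I\in\D_j$ contained in $[0,1)$. The function $f:=(r_{ik})_{0\le i<2^k}$ has norm $2^{k/q}$ in $L^2(\ell^q)$. We have $|U^kr_{ik}|=2^{k/2}\one_{G_i}$, where $G_i\subset[0,1)$ is the set on which the binary digits in the places $ik+1,\dots,ik+k$ vanish. These $2^k$ sets are independent and have measure $2^{-k}$, so their union has measure at least $\frac12$. Hence $\|U^kf\|_{L^2(\ell^q)}\ge2^{(k-1)/2}$, and the spectral radius of $U$ is at least $2^{1/2-1/q}>1$.
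\end{proof}

\begin{remark}
The shift $U$ creates an independent rare set of concentration in each block of $k$ scales. For operators in $\mathfrak A$, the subadditivity \eqref{eq:sub} confines changes of the effective equation to a Carleson family of cubes. This accounts for the difference between Proposition \ref{prop:counter} and Theorem \ref{thm:main}.
\end{remark}

\end{document}
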